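\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof of Semialgebraic Invariant Synthesis\\ for the Orbit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{invariant} for a matrix $A$ and vectors $x,y$ is a set that contains $x$, omits $y$, and is mapped into itself by $A$. Fijalkow, Ohlmann, Ouaknine, Pouly and Worrell showed that the existence of a semialgebraic invariant is decidable, and that one with a polynomial-size description can be computed whenever any exists.

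We give a simpler proof. It has two cases, and needs neither Jordan normal forms nor the dimension theory of semialgebraic sets. The first case is settled by a single function that increases by one at each step. In the second, either a single multiplicative relation provides an invariant, or an elementary argument about signs shows that there is none.
\end{abstract}

\section{Introduction}

Kannan and Lipton~\cite{KL86} gave a polynomial-time algorithm for the \emph{Orbit Problem}:
\begin{quote}
Is a given rational vector $y$ among $x,Ax,A^2x,\ldots$, for a given rational matrix $A$ and rational vector $x$?
\end{quote}
A negative answer can be certified by an \emph{invariant}, that is, a set $\cP$ with $x\in\cP$, $y\notin\cP$ and $A\cP\subseteq\cP$. Fijalkow, Ohlmann, Ouaknine, Pouly and Worrell~\cite{FOOPW17,FOOPW19} determined when $\cP$ can be chosen semialgebraic, and showed how to compute it.

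The proof in~\cite{FOOPW17} puts $A$ in Jordan normal form and removes degenerate blocks by an analysis of seven cases. It then builds separate invariants for expanding blocks, contracting blocks, and non-diagonal blocks of modulus one. In the remaining case it computes the closure of the orbit, and uses dimension theory to show that every semialgebraic invariant contains this closure. De Oliveira, Prevosto, Habermehl and Bensalem~\cite{OPHB18} recast the positive cases in terms of left eigenvectors, keeping the division by spectral type. Almagor, Chistikov, Ouaknine and Worrell~\cite{ACOW22} and Karimov~\cite{Kar25} extended decidability to semialgebraic targets by means of o-minimality.

\medskip\noindent\textbf{Main results.}
We reprove the main theorem of~\cite{FOOPW17}, for algebraic entries, together with its polynomial-space bound for rational entries. There are three simplifications.
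\begin{itemize}
\item We work in the span of the orbit of $A^dx$, where $d$ is the dimension. There $A$ is multiplication by $X$ modulo a polynomial, and no degenerate cases need separate treatment.
\item One set, $\{z: t(z)>t(y)\}$ for a function with $t(Az)=t(z)+1$, replaces the three constructions (Lemma~\ref{lem:clock}).
\item For non-existence, we pick a point at which as many of the defining polynomials as possible are non-zero. This replaces dimension theory (Lemma~\ref{lem:torus}).
\end{itemize}
These two lemmas give the characterisation of instances with an invariant. The rest of the proof concerns sizes and effectiveness.

The size bound needs a convention. The invariants of~\cite{FOOPW17} list an initial segment of the orbit, which can be exponentially long, and the journal version~\cite{FOOPW19} states the bound for succinct invariants. Example~\ref{ex:size} shows that some succinctness is unavoidable. We describe sets by first-order formulas over the reals, and for rational entries our formulas are existential.

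Several ingredients are borrowed. The characterisation itself, the shape of the invariants (an initial segment together with a stable set), the use of the theorems of Kronecker and Masser, and the idea of following the orbit of $y$ backwards all come from~\cite{FOOPW17}, which builds on~\cite{OW14}. Passing to the minimal polynomial of a vector and evaluating at its roots is the method of~\cite{KL86}. The function $t$ is assembled from left eigenvectors and generalised left eigenvectors, whose use as certificates is studied in~\cite{OPHB18}. The argument about signs is a form of the standard fact that a Boolean combination of open sets has nowhere dense boundary. The formulas of Lemma~\ref{lem:powers} follow~\cite{FR74,DH88}.

We give one example for each case of the proof, and one concerning size.

\begin{example}
Let $A(z_1,z_2)=(\lambda z_1+z_2,\lambda z_2)$ with $\lambda\neq0$, and suppose $x_2,y_2\neq0$. The function $t(z)=\re(\lambda z_1/z_2)$ satisfies $t(Az)=t(z)+1$. So the set $\{z:z_2\neq0,\ t(z)>t(y)\}$ is mapped into itself, omits $y$, and contains all but finitely many points of the orbit. If $y$ is unreachable, adding those points gives an invariant.
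\end{example}

\begin{example}
Let $A$ be multiplication by $(3+4i)/5$ on $\C$, and let $x=1$, $y=-1$. This is an irrational rotation, so $y$ is unreachable. A semialgebraic invariant would contain infinitely many points of the unit circle, and hence an arc. Some $A^{-k}y$ lies on that arc, which forces $y$ into the invariant. So there is none.
\end{example}

\begin{example}\label{ex:size}
Let $A$ be multiplication by $a=1+2^{-k}$ with $k\geq1$, and let $x=1$, $y=2$. No power of $a$ equals $2$. Let $M$ be the largest integer with $a^M<2$, so that $M\geq2^{k-1}$. The intervals $[a^n,2a^{n-M}]$ for $0\leq n\leq M$ are disjoint, and an invariant contains their left endpoints and omits their right endpoints. Take a quantifier-free definition of an invariant, restrict its polynomials to the real axis, and discard those that vanish identically. Each interval contains a root of a remaining polynomial. By Descartes' rule of signs the definition has more than $2^{k-1}$ monomials, although the instance has size $O(k)$.
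\end{example}

\section{Preliminaries}

An \emph{Orbit instance} $(A,x,y)$ consists of a $d\times d$ matrix and two vectors with complex algebraic entries. Each entry is given by the list of integer coefficients of its minimal polynomial and a rational rectangle isolating it. We write $s$ for the bit size of the instance and $D$ for the degree of the number field generated by the entries. Thus $d\leq s$ and $D\leq 2^s$, and $D=1$ for rational instances. Each occurrence of $\poly$ denotes a polynomial that does not depend on the instance.

A set $\cP\subseteq\C^d$ is \emph{stable} if $A\cP\subseteq\cP$. An \emph{invariant} is a stable set that contains $x$ and omits $y$. A subset of $\C^d=\R^{2d}$ is \emph{semialgebraic} if it is defined by a Boolean combination of polynomial inequalities with integer coefficients. For a real instance one can intersect an invariant with $\R^d$, so it makes no difference whether we work in $\R^d$ or $\C^d$.

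A \emph{description} of a set is a first-order formula over $(\R,+,\times,<)$, with integer constants in binary, that defines it. By the Tarski--Seidenberg theorem, every set with a description is semialgebraic. The truth of existential sentences is decidable in polynomial space~\cite{Can88}. We treat a complex variable as a pair of real ones. By giving each intermediate result its own variable, we can express any sequence of arithmetic operations on variables and entries of the instance by an existential formula, of size polynomial in $s$ and the number of operations. With repeated squaring, a $k$-th power takes $O(\log|k|)$ operations.

We need two results from number theory, both also used in~\cite{FOOPW17}. Let $\T$ be the unit circle, and multiply tuples coordinatewise. For $v\in\Z^m$ and $\mu\in\T^m$, put $\chi_v(\mu)=\mu_1^{v_1}\cdots\mu_m^{v_m}$. Given $\bl=(\lambda_1,\ldots,\lambda_m)\in\T^m$, define the groups
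\[
L=\{v\in\Z^m:\chi_v(\bl)=1\},\qquad
T=\{\mu\in\T^m:\chi_v(\mu)=1\text{ for all }v\in L\}.
\]

\medskip\noindent\textbf{Kronecker's theorem}~\cite[Chapter~III]{Cas65}, \cite{OW14}.
\emph{The set $\{\bl^n:n\in\N\}$ is dense in $T$.}

\medskip\noindent\textbf{Masser's bound}~\cite[Theorem~$\mathbb{G}_m$]{Mas88} (see also~\cite[Theorem~15]{NPSSW}).
\emph{There is an absolute constant $C$ with the following property. If $\lambda_1,\ldots,\lambda_m$ lie in a number field of degree $\Delta$ and have height at most $h$, where $h\geq1$, then $L$ is generated by its elements $v$ with $\|v\|_\infty\leq(2mh\Delta)^{Cm}$.}

\medskip
Here height means absolute logarithmic Weil height. We use just one fact about it: if $a$ and $b\neq0$ are algebraic integers whose conjugates all have modulus at most $H$, then $a/b$ has height at most $\log H$.

\section{Semialgebraic Invariants}

\begin{theorem}\label{thm:main}
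There is an algorithm that decides whether an Orbit instance has a semialgebraic invariant and, if so, outputs a description of one of size $\poly(s)$.

The algorithm runs in space $\poly(s,D)$, and can also output an existential description of size $\poly(s,D)$. In particular, on rational instances it runs in polynomial space and outputs an existential formula of polynomial size.
\end{theorem}

Fix an instance $(A,x,y)$. A \emph{trap} is a stable semialgebraic set $\cQ$ that omits $y$ and contains $A^Nx$ for some $N$. A trap settles the instance, because the set
\begin{equation}\label{eq:P}
\cP=\{A^nx:0\leq n<N\}\cup\cQ
\end{equation}
is semialgebraic, is stable, and contains $x$. If $y\notin\cP$, then $\cP$ is an invariant. If $y\in\cP$, then $y$ is reachable and there is no invariant.

Put $w=A^dx$. For a polynomial $u\in\C[X]$, write $[u]=u(A)w$, and let $V$ be the space of all such vectors. Let $p$ be the monic polynomial of least degree with $[p]=0$, and let $m\leq d$ be its degree. Then
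\[
[u]=[\tilde u]\iff u\equiv\tilde u \pmod p,
\qquad\text{and}\qquad A[u]=[Xu].
\]
The roots of $p$ are eigenvalues of $A$, and they are non-zero. Indeed, if $p=Xr$, then $r(A)x\in\ker A^{d+1}=\ker A^d$, so $[r]=0$, contrary to the minimality of $p$.

\subsection{Some root is repeated or has modulus different from one}

Suppose that $\lambda$ is such a root of $p$. For $u(\lambda)\neq0$, define
\[
t([u])=
\begin{cases}
\log|u(\lambda)|\,/\log|\lambda| & \text{if }|\lambda|\neq1,\\[3pt]
\re\bigl(\lambda u'(\lambda)/u(\lambda)\bigr) & \text{if }|\lambda|=1.
\end{cases}
\]
This is well defined: adding a multiple of $p$ to $u$ does not change $u(\lambda)$, and if $\lambda$ is repeated it does not change $u'(\lambda)$ either. At all other points of $\C^d$, inside or outside $V$, put $t=-\infty$.

\begin{lemma}\label{lem:clock}
The set $\cQ=\{z\in\C^d:t(z)>t(y)\}$ is a trap. It contains $A^nw$ for every natural number $n>t(y)$.
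\end{lemma}

\begin{proof}
Replacing $u$ by $Xu$ preserves the condition $u(\lambda)\neq0$ and adds $1$ to either expression for $t$. So $t(Az)=t(z)+1$ whenever $t(z)$ is finite, and $\cQ$ is stable. Since $t(w)=t([1])=0$, we have $t(A^nw)=n$. Clearly $y\notin\cQ$.

It remains to describe $\cQ$. If $t(y)=-\infty$, it consists of the vectors $[u]$ with $\deg u<m$ and $u(\lambda)\neq0$. Otherwise $y=[q]$ with $q(\lambda)\neq0$, and we add the condition
\[
|u(\lambda)|^2>|q(\lambda)|^2,\qquad
|u(\lambda)|^2<|q(\lambda)|^2,\qquad\text{or}\qquad
\re\frac{\lambda u'(\lambda)}{u(\lambda)}>\re\frac{\lambda q'(\lambda)}{q(\lambda)},
\]
according as $|\lambda|>1$, $|\lambda|<1$, or $|\lambda|=1$.
\end{proof}

\subsection{All roots are simple and have modulus one}

Let $\bl=(\lambda_1,\ldots,\lambda_m)$ list the roots of $p$ (we allow $m=0$), and define $L$ and $T$ as in the preliminaries. By Lagrange interpolation, the rule
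\[
\varphi\bigl(u(\lambda_1),\ldots,u(\lambda_m)\bigr)=[u]
\]
defines a linear isomorphism $\varphi:\C^m\to V$. It satisfies $A\varphi(\mu)=\varphi(\bl\mu)$ and $\varphi(\bl^n)=A^nw$. For each $v\in L$, the semialgebraic set
\[
\cQ_v=\{\varphi(\mu):\mu\in\T^m,\ \chi_v(\mu)=1\}
\]
is therefore stable and contains $w$. So it is a trap unless it contains $y$.

\begin{lemma}\label{lem:torus}
If $y\in\cQ_v$ for all $v$ in a non-empty generating set of $L$, then there is no semialgebraic invariant.
\end{lemma}

\begin{proof}
The hypothesis says that $y=\varphi(\mu)$ for some $\mu\in T$. Let $\cP$ be a stable semialgebraic set containing $x$. We show that $y\in\cP$.

For $\xi\in T$, whether $\varphi(\xi)\in\cP$ depends only on the signs at $\xi$ of finitely many continuous functions $T\to\R$. Choose a point of $T$ at which as many of them as possible are non-zero. On some open neighbourhood $U\subseteq T$ of this point, the non-zero ones keep their signs. By maximality, the others vanish throughout $U$. Hence $\varphi(U)$ is either contained in $\cP$ or disjoint from it.

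By Kronecker's theorem, $U$ contains some $\bl^n$ with $n\in\N$. As $\varphi(\bl^n)=A^nw\in\cP$, we get $\varphi(U)\subseteq\cP$. Likewise the non-empty open subset $\mu U^{-1}$ of the group $T$ contains some $\bl^k$ with $k\in\N$. Then $\mu\bl^{-k}\in U$, and so $y=A^k\varphi(\mu\bl^{-k})\in\cP$.
\end{proof}

Since $\bigcap_{v\in L}\cQ_v=\varphi(T)$ is the closure of $\{A^nw:n\in\N\}$, the two lemmas give the characterisation.

\begin{corollary}
Suppose that $y$ is unreachable. A semialgebraic invariant fails to exist exactly when all roots of $p$ are simple and of modulus one, and $y$ lies in the closure of the orbit of $A^dx$.
\end{corollary}

\subsection{Size of the descriptions}

The first lemma below bounds the length of the initial segment in~\eqref{eq:P}. The second describes that segment without listing it.

\begin{lemma}\label{lem:bounds}
The roots of $p$ have height at most $\poly(s)$. In Lemma~\ref{lem:clock}, $t(y)\leq2^{\poly(s,D)}$.
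\end{lemma}

\begin{proof}
Call a number \emph{small} if it is an algebraic integer whose conjugates all have modulus at most $2^{\poly(s)}$. Sums, products and determinants of polynomially many small numbers are small, for a larger polynomial.

Let $c$ be the product of the leading coefficients of the minimal polynomials of the entries. Then $c$ and the entries of $cA$, $cx$ and $cy$ are small. If $\lambda$ is a root of $p$, then $c\lambda$ is an eigenvalue of $cA$, and its conjugates are eigenvalues of conjugates of $cA$. So $c\lambda$ is small, which gives the height bound.

Now suppose that $t(y)$ is finite, and write $y=[q]$ with $\deg q<m$. The coefficients $q_i$ of $q$ form the unique solution of the linear system
\[
\sum_{i<m}q_i\,c^{2d}A^{d+i}x=c^{2d}y,
\]
whose entries are small. By Cramer's rule, the $q_i$ are quotients of small numbers, with a common denominator, in the field generated by the entries. Hence each of
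\[
q(\lambda),\qquad \lambda q'(\lambda)/q(\lambda),\qquad \lambda\bar\lambda-1
\]
is a quotient of two small numbers of degree at most $(dD)^2$. A non-zero small number of such degree has modulus at least $2^{-\poly(s,D)}$, because the product of its conjugates is a non-zero integer. So each of the three quantities is zero or has modulus between $2^{-\poly(s,D)}$ and $2^{\poly(s,D)}$.

This bounds $t(y)$ when $|\lambda|=1$. When $|\lambda|\neq1$, apply in addition the inequality $|\log\rho|\geq\frac12\min(1,|\rho-1|)$ to $\rho=\lambda\bar\lambda$.
\end{proof}

Put $N_j=2^{2^j}$. For complex $d\times d$ matrices, let $R_j(M,M',M'')$ be the relation
\[
M'=M^{N_j}\quad\text{and}\quad M''\in\{M^n:0\leq n<N_j\}.
\]

\begin{lemma}\label{lem:powers}
One can write down an existential description of $R_j$ of size $2^j\poly(d,j)$, and a description of size $\poly(d,j)$.
\end{lemma}

\begin{proof}
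The relation $R_0$ says that $M'=M^2$ and $M''\in\{I,M\}$. Since $N_{j+1}=N_j^2$, writing exponents in base $N_j$ shows that $R_{j+1}(M,M',M'')$ is equivalent to
\[
\exists B,C_0,C_1:\quad R_j(M,B,C_0)\ \wedge\ R_j(B,M',C_1)\ \wedge\ M''=C_0C_1.
\]
Unfolding this recursion gives the first description. For the second, replace the two occurrences of $R_j$ by
\[
\forall Z:\quad \bigl(Z=(M,B,C_0)\ \vee\ Z=(B,M',C_1)\bigr)\rightarrow R_j(Z).
\]
Each level of the recursion then adds only $\poly(d,j)$ symbols.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm has three steps. Each test it makes is an existential sentence of size $\poly(s,D)$, which gives the space bound.

\medskip\noindent\emph{Step 1: name the roots.}
Find the least $m$ for which $(A-\lambda_1I)\cdots(A-\lambda_mI)w=0$ has a solution. Require also that the $\lambda_i$ be sorted lexicographically by real and imaginary part. The solution is then unique, and lists the roots of $p$ with multiplicity. So existential formulas can refer to these roots at a cost of $\poly(s)$ symbols. If $y\in V$, they can likewise refer to the unique $q$ with $\deg q<m$ and $y=[q]$. Test whether $y\in V$, compare each $|\lambda_i|$ with $1$, and determine which roots coincide and (if $y\in V$) at which roots $q$ vanishes.

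\medskip\noindent\emph{Step 2: find a trap.}
If some root is repeated or has modulus different from one, take the trap $\cQ$ of Lemma~\ref{lem:clock}.

Otherwise, note that the roots lie in a field of degree at most $d!\,D\leq2^{\poly(s)}$. By Lemma~\ref{lem:bounds} and Masser's bound, $L$ is generated by vectors whose entries have $\poly(s)$ bits. Run through all $v\in\Z^m$ of this size, including $v=0$, testing whether $\chi_v(\bl)=1$ and whether $y\in\cQ_v$. If some $v\in L$ has $y\notin\cQ_v$, take $\cQ=\cQ_v$. If none does, report that there is no semialgebraic invariant, which is correct by Lemma~\ref{lem:torus}.

In both cases $\cQ$ has an existential description of size $\poly(s)$. For $\cQ_v$ this uses repeated squaring.

\medskip\noindent\emph{Step 3: add the initial segment.}
Using the existential description of $R_j$, find the least $j$ with $A^{N_j}x\in\cQ$. By Lemmas~\ref{lem:clock} and~\ref{lem:bounds}, or because $A^dx\in\cQ_v$, the trap contains $A^nx$ for all $n\geq2^{\poly(s,D)}$. Hence $2^j\leq\poly(s,D)$, and since $D\leq2^s$, also $j\leq\poly(s)$. With $N=N_j$, the set~\eqref{eq:P} is
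\[
\cP=\{z:\exists M',M''\ \ R_j(A,M',M'')\wedge z=M''x\}\ \cup\ \cQ.
\]
Test whether $y\in\cP$. If so, $y$ is reachable and there is no invariant. If not, output $\cP$. The two descriptions of $R_j$ in Lemma~\ref{lem:powers} give an existential description of $\cP$ of size $\poly(s,D)$ and a description of size $\poly(s)$. \qed

\section{Conclusions}

The characterisation rests on one dichotomy. Either the minimal polynomial of $A^dx$ supplies a function that counts steps, or the orbit of $A^dx$ is dense in a compact group, which every stable semialgebraic set containing $x$ must include. The algorithm does not call the Kannan--Lipton procedure, and it does not compute a basis of the multiplicative relations, since one relation violated by $y$ is enough. For rational instances it also yields a certificate of polynomial size in the format of~\cite{OPHB18}, namely the trap $\cQ$ together with $N_j$ in binary.

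When the entries generate a field of exponential degree, our polynomial-size description uses alternating quantifiers. We do not know whether existential formulas of polynomial size suffice in that case. We have also not treated the separate question of topologically closed invariants, which is settled in~\cite{FOOPW19}.

\end{document}
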